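# Universal exponent of a dynamical topological phase transition with interactions

Claude

*Autonomous unpublished manuscript*

**Abstract**: A quenched many-body state can develop singularities in time, known as dynamical phase transitions (DPTs). For free fermions in two dimensions, a DPT marks the birth of a vortex pair in momentum space. With interactions, the wave function no longer factorizes over momenta. Here we determine the critical behavior for all sufficiently weak, translation-invariant interactions of finite range. If the first vortex pair is born at a single momentum, we prove that the dynamical free energy is analytic up to a sharp, shifted critical time $t_c$ and then acquires the singular part $-\kappa(t-t_c)^{3/2}$. The exponent is independent of the interaction, and the amplitude is that of free fermions with renormalized coefficients. The vortices survive as exact zeros of the many-body overlap in the space of boundary twists. The result covers generic quenches from a sublattice-polarized state into a two-band Chern insulator.

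**Main Text:** The overlap of a quenched state with its initial value resembles a partition function, and its logarithm can become singular at critical times *(1)*. Fläschner et al. observed such a DPT with spin-polarized fermions in a shaken hexagonal lattice *(2)*. They identified it through the creation of vortex-antivortex pairs in momentum space, and they named interacting gases as a natural extension.

Much is known without interactions. In two-band models, a change of the modulus of the Chern number forces a DPT *(3)*. In two dimensions the Fisher zeros fill areas, and cusps appear in the derivative of the dynamical free energy *(3-5)*. The linking of vortex trajectories gives the Chern number *(6)*. With interactions, the evidence for DPTs is largely numerical *(7,8)*. Universality has been derived for Ising quenches that map to classical models *(9)*, and cluster expansions exclude a DPT at short times *(10)*. We know of no published proof of a critical exponent for the DPT of an interacting two-dimensional band insulator.

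Here we give such a proof. Consider fermions on $\mathbb Z^2$ with finitely many orbitals per cell. The initial state fills the same orbitals in every cell, and $P$ projects onto these orbitals. The state evolves under
$$H=H_0+UH_1,$$
where $H_0$ is quadratic and $H_1$ is any normal-ordered polynomial. Both are Hermitian, number conserving, translation invariant and of finite range. Their coefficients may be entire functions of time, as in a shaken lattice.

Let $G_\Lambda(t,\theta)$ be the Loschmidt amplitude on a torus $\Lambda=\mathbb Z^2/\Gamma$ with $|\Lambda|$ cells and boundary twist $\theta$. The allowed momenta are $k\in\theta+\Gamma^*$, where $\Gamma^*$ is the reciprocal lattice of $\Gamma$. We define the dynamical free energy by
$$g(t)=\liminf_{\Lambda,\theta}\,g_\Lambda(t,\theta),\qquad g_\Lambda=-\frac1{|\Lambda|}\ln|G_\Lambda|^2, \tag{1}$$
as the shortest period of $\Lambda$ tends to infinity. A lower limit is needed even for free fermions, because $G_\Lambda$ vanishes whenever an allowed momentum hits a vortex. At $U=0$,
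$$G_\Lambda=\prod_kD(k,t),\qquad D=\det{}_{\operatorname{ran}P}\big(Pu(k,t)P\big),$$
where $u$ is the one-particle propagator. Eq. (1) then gives the usual Brillouin-zone integral.

Our hypothesis concerns only the free problem. We say that the *single-birth condition* holds if, for some $t_0>0$, the only zero of $D$ with $0\le t\le t_0$ is a point $(k_0,t_0)$, and this zero is non-degenerate. The latter means that, with $q=k-k_0$ and after possibly exchanging or reversing the axes,
$$D=z\left[i(q_1-\sigma q_2)+b\,q_2^2-c\,(t-t_0)\right]+\dots,\qquad \operatorname{Re}b>0,\quad \operatorname{Re}c>0. \tag{2}$$
Here $z\ne0$ and $\sigma$ is real. The dots denote terms of weight at least three, where $q_2$ has weight one, and $q_1-\sigma q_2$ and $t-t_0$ have weight two. Every two-band Chern insulator of finite range satisfies this condition after an arbitrarily small change of its hoppings (Section S.1).

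**Theorem.** *Assume the single-birth condition and fix $0<\eta<1/5$. There is $U_0>0$ such that, for every real $U$ with $|U|\le U_0$, there are a real time $t_c=t_0+O(|U|)$ and coefficients $\hat b=b+O(|U|)$, $\hat c=c+O(|U|)$ with the following properties.*

*(i) For $0\le t<t_c$, the lower limit in Eq. (1) is a limit and $g$ is real analytic. At each such time, $G_\Lambda\neq0$ for all twists on all sufficiently large tori.*

*(ii) There are constants $g_0,g_1$ such that, as $t\to t_c$ from either side,*
$$g(t)=g_0+g_1(t-t_c)-\kappa\,(t-t_c)_+^{3/2}+O\big(|t-t_c|^{2-\eta}\big),\qquad \kappa=\frac{4}{3\pi}\frac{(\operatorname{Re}\hat c)^{3/2}}{(\operatorname{Re}\hat b)^{1/2}}>0, \tag{3}$$
*where $x_+=\max(x,0)$.*

*(iii) For every $t>t_c$ close enough to $t_c$, there is a torus with shortest period larger than $(t-t_c)^{-2}$ on which $\theta\mapsto G_\Lambda(t,\theta)$ has a vortex and an antivortex. That is, its phase winds by $+1$ and $-1$ around two disjoint discs.*

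The bound $U_0$ is independent of the system size and of the distance from $t_c$. Weak interactions therefore neither round the transition, nor split it, nor make it first order. Part (iii) gives a many-body meaning to the vortices counted in *(2)*, with the boundary twist in place of the momentum. Fisher zeros also accumulate at $t_c$ (Section S.8).

The mechanism is the Pauli principle. At fixed $t$, the Loschmidt amplitude is a two-dimensional Grassmann integral. Near the birth of a vortex pair, only one component of the field has long-range correlations. Its local quartic term vanishes by antisymmetry, and the remaining interactions are irrelevant. Equation (3) is thus a Pokrovsky-Talapov law *(11)*, with time in the role of the chemical potential.

This power counting, and the use of two successive scaling regimes, come from the work of Bonetto and Mastropietro on the band edge of a fermionic chain *(12)*. The closest mathematical result is the recent proof of the $3/2$ law for non-integrable dimers by Giuliani, Mastropietro, Renzi and Toninelli *(13)*. Both works treat equilibrium problems, with a Hermitian Hamiltonian or positive weights.

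The real-time problem has complex weights. No symmetry fixes the position or direction of the emerging pair, so these must be renormalized together with $t_c$. Moreover, the amplitude has real zeros, and its logarithm has no expansion that converges uniformly in the volume and twist for $t>t_c$. We replace such an expansion by two bounds that match to the required order. The upper bound uses the maximum principle in the covariance. The lower bound carries an estimate from one finite torus to infinite volume with a spatial transfer operator, an object used for Loschmidt amplitudes of chains in *(14)*.

The theorem concerns weak coupling and the first transition. It excludes the simultaneous birth of several pairs, as caused by spin degeneracy or exact threefold symmetry. In the experiment of *(2)* the threefold symmetry was slightly broken, and the pairs did not always appear together. When they do appear together, the Pauli argument does not control their mutual interaction, and the critical behavior remains open.

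# Supplementary Materials

## Content
S.1 Quenches into Chern insulators
S.2 Integration of one scale
S.3 Reduction to a single field
S.4 Flow at the birth of the vortex pair
S.5 Flow with two vortices
S.6 Finite tori and the upper bound
S.7 Many-body vortices and the lower bound
S.8 Calculation of the dynamical free energy

The proof uses a large scale ratio $\ell$, a small initial scale $\lambda_0$ and the bound $U_0$, chosen in this order. Constants $K$ are independent of all three and may change from line to line. Constants $K_\ell$ may depend on $\ell$. From Section S.5 on, $O(\cdot)$ may depend on $\ell$ and $\lambda_0$. Momentum integrals are normalized as $\int_k=\int d^2k/(2\pi)^2$.

## S.1 Quenches into Chern insulators

Let $H_0$ have the Bloch matrix $d_0+\mathbf d(k)\cdot\boldsymbol\sigma$ with $\omega=|\mathbf d|>0$, and fill the first orbital. Up to a phase factor, which does not affect the form of Eq. (2),
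$$D=\cos\omega t-i\frac{d_z}{\omega}\sin\omega t .$$
Zeros occur on the contour $d_z=0$, first at $t_0=\pi/(2\max\omega)$, where the maximum is taken on the contour. If the Chern number is non-zero, $\mathbf d/\omega$ covers the sphere and the contour is not empty.

Suppose that the maximum is attained at a single point, is non-degenerate, and has $\partial_1d_z\ne0$. At this point,
$$\partial_tD=-\omega,\qquad \nabla D=-t_0\nabla\omega-i\nabla d_z/\omega,\qquad \nabla\omega\parallel\nabla d_z .$$
This gives the form (2), with $(\sigma,1)$ tangent to the contour, $\operatorname{Re}z=-\partial_1d_z/\omega$ and $c=\omega/z$. After reversing the first axis if necessary, $\operatorname{Re}c>0$. To leading order the zeros obey $\operatorname{Re}b\,q_2^2=\operatorname{Re}c\,(t-t_0)$. Comparison with $t=\pi/(2\omega)$ on the contour gives $\operatorname{Re}b>0$.

These suppositions are generic. By Sard's theorem, a small shift of $d_z$ makes the contour regular. Now multiply $d_x$ and $d_y$ by $1+a\cdot v(k)$, with small $a\in\mathbb R^4$ and $v=(\cos k_1,\sin k_1,\cos k_2,\sin k_2)$. On the contour, $\omega$ becomes $\omega+a\cdot\omega v$. The map $\omega v$ is an embedding, so this is a Morse function for almost every $a$. Its maximum is convex in $a$ and hence differentiable almost everywhere. At points of differentiability the maximizer is unique.

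An explicit example is
$$\mathbf d=(1+2\sin k_1,\ \sin k_2,\ \tfrac32-\cos k_1-\cos k_2).$$
Of the four points with $d_x=d_y=0$, three have $d_z>0$ and one has $d_z<0$, so the Chern number is $\pm1$. On the contour, $x=\cos k_1\in[\frac12,1]$ and
$$\omega^2\le\big(1+2\sqrt{1-x^2}\big)^2+1-(\tfrac32-x)^2,$$
with equality for $k_1\ge0$. The right side has a strictly negative derivative, and $x-\frac12=1-\cos k_2$. The condition therefore holds with $k_0=(\pi/3,0)$ and $t_0=\pi/(2+2\sqrt3)$.

## S.2 Integration of one scale

A *potential* $V$ is a sequence of translation-invariant kernels $V_n$, $n\ge1$, on $\mathbb Z^2$. The kernel $V_n$ multiplies the Grassmann monomial $\bar\psi_{x_1}\cdots\bar\psi_{x_n}\psi_{y_1}\cdots\psi_{y_n}$ and is antisymmetric in the $x$'s and in the $y$'s. On a torus, we continue the fields quasi-periodically with the twist and sum over positions modulo a common translation in $\Gamma$. The same kernels thus serve for every torus.

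Let $S$ be a real matrix with $\|S\|\le1$ and $\det S>0$, and measure lengths by $|S^Tx|$. For $w\in\{0,4\}$, set
$$\|V\|_{S,h,w}=\frac1{\det S}\sum_nh^{2n}\sum_{X:\,x_1=0}(1+\operatorname{diam}X)^w|V_n(X)| .$$
Internal labels, if present, are summed or integrated over.

A covariance is $C(x)=\int_ke^{ikx}\hat C(k)$, and $\langle\cdot\rangle_C$ is its Gaussian expectation. Its torus version $C^\Lambda$ replaces $\int_k$ by the mean over allowed momenta. Let $L=\min_{0\ne\gamma\in\Gamma}|S^T\gamma|$.

We say that $C$ has *determinant bound* $h$ if every $n\times n$ determinant with entries $\langle v_a,v_b'\rangle\,C(x_a-y_b)$, for unit vectors $v_a,v'_b$, has modulus at most $h^{2n}$. For scalar $\hat C$, Gram's inequality gives this whenever the mean of $|\hat C|$ is at most $h^2$. If $C^\Lambda$ has determinant bound $h$, expanding the exponential gives
$$\big|\langle e^V\rangle_{C^\Lambda}-1\big|\le\exp\big(|\Lambda|\det S\,\|V\|_{S,h,0}\big)-1. \tag{S1}$$

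**Lemma 1.** *There is an absolute constant $a>0$ with the following property. Let $C$ have determinant bound $h$ and satisfy $|C(x)|\le Ah^2(1+|S^Tx|)^{-7}$ for all internal labels, with $A\ge1$. Let $\|V\|_{S,5h,4}\le a/A$.*

*(a) The cumulant expansion of $\ln\langle e^{V(\psi+\phi)}\rangle_C$ converges on $\mathbb Z^2$ to a constant $e$ per cell plus a potential $W(\phi)$, and*
$$|e|/\det S+\|W\|_{S,h,4}\le2\|V\|_{S,5h,4}.$$

*(b) Suppose also that $L\ge1$ and that all convex combinations of $C$ and $C^\Lambda$ have determinant bound $h$. Let $V^\Lambda$ be a potential with $\Delta=\|V^\Lambda-V\|_{S,5h,0}\le a/A$. Then*
$$\langle e^{V^\Lambda(\psi+\phi)}\rangle_{C^\Lambda}=\exp\big(|\Lambda|e^\Lambda+W^\Lambda(\phi)\big),$$
$$|e^\Lambda-e|/\det S+\|W^\Lambda-W\|_{S,h,0}\le4\Delta+L^{-4}.$$

*Proof.* Part (a) is the standard estimate of *(15)*, which we recall because (b) uses its details. The Brydges-Battle-Federbush formula *(15)* writes the $p$-th cumulant as a sum over trees on $p$ vertices. Each tree line contracts one leg at each of its ends. The other contractions form a determinant of covariances multiplied by the entries of a positive semidefinite matrix with unit diagonal. This matrix is averaged with a probability measure.

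The weight $(1+\operatorname{diam})^4$ is submultiplicative along a tree, so each tree line costs at most $\alpha=KAh^2/\det S$. Put $F(y)=\det S\,\|V\|_{S,y,4}$, and suppose that an $n\times n$ determinant costs $\gamma^{2n}$. A vertex of degree $d$ then costs the derivative $F^{(d)}(h+\gamma)$. There are $(p-2)!/\prod_q(d_q-1)!$ trees with degrees $d_q$. For $p\ge2$, the term of order $p$ is therefore at most
$$\alpha^{p-1}\sum_{\sum(d_q-1)=p-2}\ \prod_q\frac{F^{(d_q)}(h+\gamma)}{(d_q-1)!}\le\frac{\alpha^{p-1}}{h^{p-2}}F'(2h+\gamma)^p\le\Big(\frac{\alpha}{h^2}\Big)^{p-1}F(3h+\gamma)^p .$$
The last bound also holds for $p=1$. For $\gamma\le2h$ and small $a$, successive bounds decrease by a factor of at least two. This proves (a).

On the torus, $C^\Lambda(x)=\sum_{\gamma\in\Gamma}e^{-i\theta\gamma}C(x+\gamma)$. In the tree lines, we absorb this sum into translations of subtrees. The result is the same expansion on $\mathbb Z^2$, with $C$ on the tree lines and $C^\Lambda$ in the determinant. It converges in the norm with $w=0$. The exponential identity follows by analytic continuation in a factor multiplying $V^\Lambda$.

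Replacing $V^\Lambda$ by $V$, one vertex at a time, costs $\sum_pp\,2^{1-p}\Delta=4\Delta$. It remains to replace $C^\Lambda$ by $C$ in the determinant. If all positions in a term have diameter at most $L/2$, each entry changes by at most $KAh^2L^{-7}$. By linear interpolation, an $n\times n$ determinant changes by at most
$$KAL^{-7}n^2h^{2n}\le KAL^{-7}(2h)^{2n}.$$
For all other terms, the weight supplies a factor $(L/2)^{-4}$. The total is at most $KAL^{-4}\|V\|_{S,5h,4}$, which is at most $L^{-4}$ for small $a$. ∎

## S.3 Reduction to a single field

Rescale the evolution to $s\in[0,1]$, with generator $tH(ts)$. Let $u_s(k)$ be the free propagator and $M=Pu_1P$ on $\operatorname{ran}P$. The Dyson series and Wick's theorem give
$$G_\Lambda=\prod_kD(k,t)\,\langle e^{\mathcal V}\rangle_{C^\Lambda},\qquad \mathcal V=-iUt\int_0^1H_1(ts;\bar\psi_s,\psi_s)\,ds,$$
$$\hat C(k;s,s')=u_s\big[\mathbf 1_{s>s'}-PM^{-1}Pu_1\big]u_{s'}^{-1}. \tag{S2}$$
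The orbital and $s$ are internal labels. The integral over $s$ may be taken as a limit of Riemann sums, since no estimate depends on the number of time points.

We use Theorem 1.3 of *(16)*: if $C_0$ and $C_1$ are Gram matrices with constants $h_0$ and $h_1$, then $C_0+\mathbf 1_{s>s'}C_1$ has determinant bound $h_0+h_1$. Hence Eq. (S2) has a finite determinant bound whenever $M^{-1}$ is bounded. This bound is the same for every probability measure on the momenta.

If $t$ stays in a compact subset of $[0,t_0)$, or in a small complex neighborhood of it, $\hat C$ is smooth in $k$. Lemma 1 then proves (i) for these times and small $U$.

Near $t_0$ we use *frames* $(k_j,t_j,\sigma_j,\lambda_j)$, with coordinates
$$k=k_j+S_jp,\qquad t=t_j+\lambda_j^2\tau,\qquad S_j=\begin{pmatrix}\lambda_j^2&\sigma_j\lambda_j\\0&\lambda_j\end{pmatrix}.$$
Frame 0 is $(k_0,t_0,\sigma,\lambda_0)$. Fix smooth cutoffs with values in $[0,1]$. Let $\chi=1$ for $|p|\le2$ and $\chi=0$ for $|p|\ge3$. Let $\tilde\chi=1$ for $|p|\le3$ and $\tilde\chi=0$ for $|p|\ge4$.

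Because $\operatorname{Re}b>0$, there is $r>0$ such that
$$|ip_1+b'p_2^2-c'\tau|\ge r(|p_1|+p_2^2)\quad\text{if}\quad|\tau|\le4r(|p_1|+p_2^2), \tag{S3}$$
for real $p$, complex $\tau$ and all $b',c'$ near $b,c$. For small $\lambda_0$, it follows that $D\neq0$ when $|p|\ge1$ and $|\tau|<r$ in frame 0.

Since $\partial_1D\ne0$ at $(k_0,t_0)$, the matrix $M$ has corank one there. The Schur complement formula writes $M^{-1}$ nearby as an analytic matrix plus $1/D$ times a product of an analytic column and an analytic row. Therefore
$$\hat C=\hat C_{\rm reg}+v(k,s)\,\frac{\chi(p)}{D}\,\bar v(k,s'),$$
with a column $v$ and a row $\bar v$ that are smooth in $k$. The regular part has the form (S2) with a smooth matrix in place of $M^{-1}$.

Write $\psi=\psi_{\rm reg}+v\phi$ and $\bar\psi=\bar\psi_{\rm reg}+\bar\phi\bar v$, and integrate $\psi_{\rm reg}$ by Lemma 1. We take $h$ large enough to absorb the weighted $\ell^1$ norms of the kernels of $v$ and $\bar v$. This gives the case $j=0$ of the representation
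$$G_\Lambda=e^{|\Lambda|E_j^\Lambda}\prod_kD_j(k,t)\ \big\langle e^{V_j^\Lambda(\phi)}\big\rangle_{C_j^\Lambda}. \tag{S4}$$
Here $\phi$ has one component, $D_0=D$ and $\hat C_0=\chi/D$.

We first construct the infinite-volume data $E_j,V_j,D_j,\hat C_j$ and return to tori in Section S.6. The data are holomorphic in $t$ for $|\tau|<r$, apart from the poles of $\hat C_j$, and satisfy the following.

**(A)** There is a function
$$N_j=z_j\lambda_j^2\,\big(ip_1+b_jp_2^2-c_j\tau+R_j\big).$$
The remainder $R_j$ is holomorphic and bounded by $\rho_j$ on $|p_1|,|p_2|<10$, $|\tau|<r$. Its Taylor series contains only terms of weight at least three.

**(B)** For $|p|\le3/2$, we have $D_j=N_j$ and $\hat C_j=1/N_j$. For $|p|\ge1$, $D_j$ has no zeros, and the $p$-derivatives of $\lambda_j^2\hat C_j$ up to order seven are bounded by $K$. For $|p|\ge4$, $\hat C_j=0$.

**(C)** $\|V_j\|_{S_j,5h_j,4}\le\varepsilon_j$, where $h_j=\beta\sqrt{\lambda_j}$ and $\beta$ is a large constant independent of $\ell$.

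At $j=0$, we have $N_0=D$, $\rho_0\le K\lambda_0$ and $\varepsilon_0\le K(\lambda_0)|U|$.

## S.4 Flow at the birth of the vortex pair

Set $\lambda_{j+1}=\lambda_j/\ell$, $p'=(\ell^2p_1,\ell p_2)$ and $\tau'=\ell^2\tau$, and restrict to $|\tau'|<2r$. One step has five parts.

**1. Integration.** Split off the covariance $\hat C_j-\chi(p')/N_j$. By (A), (B) and Eq. (S3), it is bounded by $K\lambda_j^{-2}/(|p_1|+p_2^2)$. This function is locally integrable in $p$, and $\det S_j=\lambda_j^3$. The mean of the modulus is therefore at most $K\lambda_j\le h_j^2/2$, uniformly in $\ell$. Integration by parts gives the decay required by Lemma 1, with $A=K_\ell$.

We obtain $e_j$ and $W$ with
$$|e_j|/\lambda_j^3+\|W\|_{S_j,h_j,4}\le2\varepsilon_j .$$
The remaining field has covariance $\chi(p')/N_j$.

**2. Terms with $n\ge2$.** Multiplying each leg by $\tilde\chi(p')$ does not change these terms on the remaining modes. In position space, each leg is convolved with a phase $e^{\pm ik_jx}$ times a Schwartz function of the new coordinates. This costs a factor $K$ per leg.

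By antisymmetry in $x_1,x_2$, the first two convolution kernels combine into a $2\times2$ determinant. Its two terms have the same phase, and it vanishes at $x_1=x_2$. The mean value theorem gives a gain $K\min(1,d')$, where $d'$ is the diameter in the new units. Antisymmetry in $y_1,y_2$ gives the same gain again. If $d$ is the old diameter, then $d'\le d/\ell$ and
$$(1+d')^4\min(1,d')^2\le16\,\ell^{-2}(1+d)^4 .$$
The volume factor in the norm grows by $\ell^3$, while $h^2$ shrinks by $\ell$. The new norm of these terms is thus at most
$$\sum_{n\ge2}\ell^3(K/\ell)^n\ell^{-2}\varepsilon_j\le K\varepsilon_j/\ell .$$

**3. The quadratic term.** Write it as $-\sum_k\Sigma(k,t)\bar\phi_k\phi_k$. Then
$$\lambda_j^{-2}\Sigma=\sum_ym_y(t)\,e^{-ip\cdot y},\qquad\sum_y(1+|y|)^4|m_y|\le K\varepsilon_j .$$
Let $\mathcal L$ consist of the Taylor terms $1,p_1,p_2,p_2^2$ of $\Sigma$ at $p=0$, with their full dependence on $t$. With $y'=(y_1/\ell^2,y_2/\ell)$, consider
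$$\tilde\chi(p')\big[e^{-ip'\cdot y'}-1+ip'\cdot y'+\tfrac12(p_2'y_2')^2\big].$$
The weighted $\ell^1$ norm of its kernel is at most
$$K\big(y_1'^2+|y_1'y_2'|+|y'|^3+|y'|^4\big)\le K\ell^{-3}(1+|y|)^4 .$$
For $|y'|\le1$ this is Taylor's theorem. For $|y'|>1$ it follows by bounding the terms separately.

Quadratic terms grow by $\ell^2$ under the change of norm. Hence $\tilde\chi(p')(\Sigma-\mathcal L)$ has new norm at most $K\varepsilon_j/\ell$. This term and those of part 2 form $V_{j+1}$.

**4. Absorption of $\mathcal L$.** For one mode of covariance $C$, the weight $e^{-\mathcal L\bar\phi\phi}$ gives the factor $1+C\mathcal L$ and changes the covariance to $C/(1+C\mathcal L)$. With $\chi=\chi(p')$, we therefore set
$$N_{j+1}=N_j+\mathcal L,\qquad D_{j+1}=D_j+\chi\mathcal L,\qquad\hat C_{j+1}=\frac{\chi}{N_j+\chi\mathcal L},\qquad E_{j+1}=E_j+e_j .$$

**5. The new frame.** On the polydisc $|p'_1|,|p'_2|<20$, $|\tau'|<2r$,
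$$\frac{N_{j+1}}{z_j\lambda_{j+1}^2}=ip_1'+b_jp_2'^2-c_j\tau'+R'+O(K_\ell\varepsilon_j).$$
Here $R'$ is the rescaled $R_j$. It has weight at least three and is bounded by $K\rho_j/\ell$. We solve the four real equations
$$N_{j+1}=0,\qquad(\partial_{p_2'}+s\,\partial_{p_1'})N_{j+1}=0$$
for real $(p_1',p_2',\tau',s)$.

Without the last error term, the origin is a solution. The linearization there is a small perturbation of
$$(ip_1'-c_j\tau',\ 2b_jp_2'+is),$$
which is invertible because $\operatorname{Re}b_j>0$ and $\operatorname{Re}c_j>0$. The implicit function theorem gives a solution of size $O(K_\ell\varepsilon_j)$.

We take this point as $(k_{j+1},t_{j+1})$ and put $\sigma_{j+1}=\sigma_j+s\lambda_{j+1}$. Then (A) holds, and $z_j,b_j,c_j$ change by $O(K_\ell\varepsilon_j)$. Property (B) follows from part 4 and Eq. (S3). Its constants do not grow, because the new functions are small perturbations of the explicit normal form. The change of frame alters lengths by less than a factor two. Altogether,
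$$\varepsilon_{j+1}\le K\varepsilon_j/\ell,\qquad\rho_{j+1}\le K\rho_j/\ell+K_\ell\varepsilon_j .$$

Choose $\ell$ large, with $2K\le\ell^\eta$ for the constants here and in Section S.5. Then choose $\lambda_0$ small, and $U_0$ so that $\varepsilon_0\le\lambda_0$. The induction closes with
$$\varepsilon_j\le\varepsilon_0(\lambda_j/\lambda_0)^{1-\eta},\qquad\rho_j\le K_\ell\lambda_j^{1-\eta}. \tag{S5}$$
The parameters converge to limits $k_c,t_c,\hat\sigma,\hat z,\hat b,\hat c$ within $O(|U|)$ of their initial values. In the units of level $j$, the remaining displacement is $O(K_\ell\varepsilon_j)$.

Now fix a real time with $0<|t-t_c|\le r\lambda_1^2/2$. Define $\lambda$ and $J$ by
$$|t-t_c|=r\lambda^2/2,\qquad\lambda_{J+2}<\lambda\le\lambda_{J+1}.$$
From level $J$, make one step with ratio $\lambda_J/\lambda\in[\ell,\ell^2)$. The estimates above hold for any such ratio. Call the resulting level $*$. There $\varepsilon_*\le K_\ell\lambda^{1-\eta}$, and $\tau$ is close to $\pm r/2$.

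For $t<t_c$, the function $D_*$ has no real zeros. For $t>t_c$, it has exactly two, both in $|p|<1/2$. They are simple and have opposite winding. Their separation and the inverses of their Jacobians are controlled by constants independent of $\ell$ and $t$.

## S.5 Flow with two vortices

Let $t>t_c$ be fixed and real. We continue with isotropic rescaling about the two zeros $k_j^\pm$. For $M_j=\ell^{\,j-*}$, set
$$S_j=S_*/M_j,\qquad k=k_j^\pm+S_jp,\qquad h_j^2=\beta^2\lambda/M_j .$$
The cutoffs are now sums of two bumps, one at each zero. Near $k_j^\pm$, the function $N_j$ is $N_*$ plus an affine function. Properties (B) and (C) are kept, with $\lambda_j^2$ replaced by $\lambda^2/M_j$.

The step of Section S.4 changes as follows.

- In part 1, the covariance is bounded by $K(M_j/\lambda^2)/|p|$ near a zero, which is again integrable.
- In part 2, we use no gain from antisymmetry. The factor is $\sum_{n\ge2}\ell^2(K/\ell)^n\le K$.
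- In part 3, we subtract the terms $1,p_1,p_2$ at each zero. The remainder gains $K\ell^{-2}$, against a growth of $\ell$.
- In part 5, we only move each center to the new zero. This displacement, and the relative change of the Jacobian, are $O(\varepsilon_j)$ in the units of level $j$.

Thus $\varepsilon_{j+1}\le\ell^\eta\varepsilon_j$. We stop at the first level $\mathrm f$ with $M_{\rm f}\ge\lambda^{-4}$. Since
$$\sum_{*\le j\le\mathrm f}\varepsilon_j=O(\lambda^{1-5\eta})$$
tends to zero as $t\to t_c$, all these steps are valid for $t$ close to $t_c$.

Define
$$\Phi_j=\operatorname{Re}E_j+\int_k\ln|D_j| .$$
For $j\ge*$ and $0\le x\le1$, the function $D_j+x\chi\mathcal L$ has uniformly simple zeros, so its reciprocal is uniformly integrable in $p$. Differentiating in $x$ gives $\Phi_{j+1}-\Phi_j=O(\varepsilon_j\det S_j)$. Summing over $j$,
$$\Phi_{\rm f}=\Phi_*+O(\lambda^{4-\eta}). \tag{S6}$$

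We also need a gradient bound. Away from the final two discs, $D_{\rm f}$ is given in each shell by the function defined at the step that integrates that shell. In the coordinates of level $*$, properties (A) and (B) then give
$$\big|\nabla_p\ln|D_{\rm f}|\big|=O\big(1+1/\operatorname{dist}(p,\{p^+,p^-\})\big), \tag{S7}$$
where $p^\pm$ are the zeros of $D_{\rm f}$. The same bound holds inside the two discs.

## S.6 Finite tori and the upper bound

On a torus we use the same $D_j$, $\hat C_j$ and frames. After integrating a shell by Lemma 1(b), we define
$$V_{j+1}^\Lambda=V_{j+1}+(W^\Lambda-W),\qquad E^\Lambda_{j+1}=E_j^\Lambda+e_j^\Lambda .$$
Equation (S4) is then exact. Its derivation requires that no allowed momentum be a zero of an intermediate $D_j$. This excludes a null set of twists, which we recover by continuity.

Let $L_j$ be the shortest period in the units of level $j$, and let $\ell_j$ be the ratio used in step $j$. Then $L_{j+1}\le2L_j/\ell_j$. The allowed momenta have covering radius at most $K/L_j$ in $p$. If $L_j$ exceeds a large constant, Riemann sums therefore give the determinant bounds required in Lemma 1(b).

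Put $\Delta_j=\|V_j^\Lambda-V_j\|_{S_j,5h_j,0}$. The change of norm costs at most $25\ell_j^2$, so
$$\Delta_{j+1}\le25\ell_j^2\,(4\Delta_j+L_j^{-4}).$$
Section S.3 gives $\Delta_0\le L_0^{-4}$. For large $\ell$, induction yields
$$\Delta_j\le L_j^{-4},\qquad|E_j^\Lambda-E_j|\le K_\ell\det S_j\,L_j^{-4}. \tag{S8}$$
The second bound is a geometric sum dominated by its last term.

**Before the transition.** For $t<t_c$, Lemma 1 applies to all of $\hat C_*$. It does so uniformly in a complex neighborhood of $t$. Thus $G_\Lambda$ has no zeros there on large tori, and $g_\Lambda$ converges to a harmonic function, uniformly in the twist. Together with Section S.3, this proves (i). It also gives
$$g=-2\Phi_*+O(\lambda^{4-\eta}). \tag{S9}$$

**After the transition.** Let $t>t_c$ and $\mu>0$. Keep $V_*^\Lambda$ fixed, and regard $\langle e^{V_*^\Lambda}\rangle$ as a function of independent complex covariances $C_k$, one for each allowed momentum. It is a polynomial of degree at most one in each $C_k$.

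Consider the polydisc
$$|C_k|\le\min\big(|\hat C_*(k)|,1/\mu\big).$$
The zeros of $D_*$ are simple, so $\int_k|\hat C_*|\le h_*^2/2$. On large tori, Eq. (S1) therefore holds throughout the polydisc with $h=h_*$.

Outside a disc $|C|\le R$, a polynomial of degree one is bounded by $|C|/R$ times its maximum on the disc. Applying this in each variable costs $\prod_k\max(1,\mu|\hat C_*(k)|)$. For small $\mu$, a factor exceeds one only where $\hat C_*=1/D_*$. Hence
$$|G_\Lambda|\le\exp\Big(|\Lambda|\big[\operatorname{Re}E_*^\Lambda+\lambda^3(\varepsilon_*+L_*^{-4})\big]\Big)\prod_k\max(|D_*|,\mu).$$
Letting first $\Lambda\to\infty$ and then $\mu\to0$ gives
$$g\ge-2\Phi_*-O(\lambda^{4-\eta}). \tag{S10}$$

## S.7 Many-body vortices and the lower bound

Let $t>t_c$ be close to $t_c$. Choose $a_1,a_2\in2\mathbb Z^2$ such that $S_*^Ta_i$ is within $O(\lambda)$ of the $i$-th unit vector. Take
$$\Gamma=m(\mathbb Za_1+\mathbb Za_2),\qquad m\in\{m_0M_{\rm f},\ m_0M_{\rm f}+1\},$$
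where $m_0$ is a large integer independent of $t$. At level $\mathrm f$, the allowed momenta form a nearly square grid of spacing $2\pi/m_0$. Moreover, $L_{\rm f}\approx m_0$ and $|\Lambda|\det S_{\rm f}\approx m_0^2$.

The number $\zeta=|(k_{\rm f}^+-k_{\rm f}^-)\cdot a_2|$ lies between $1/K$ and $2$. For one of the two values of $m$, the distance of $m\zeta$ from $2\pi\mathbb Z$ is at least $\zeta/2$. We choose this value. The two discs of radius $\zeta/(10m_0)$ about $k_{\rm f}^\pm$, in the units of level $\mathrm f$, are then disjoint modulo $\Gamma^*$.

Let $\theta$ lie on the boundary of either disc. Every allowed momentum is then at distance at least $\zeta/(10m_0)$ from both zeros. For large $m_0$, the mean of $|\hat C_{\rm f}|$ over the grid is at most $h_{\rm f}^2$. Equations (S1) and (S8) give
$$\big|\langle e^{V_{\rm f}^\Lambda}\rangle-1\big|\le\exp\big[2m_0^2(\varepsilon_{\rm f}+2m_0^{-4})\big]-1\le\tfrac12 , \tag{S11}$$
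if first $m_0$ is large and then $t-t_c$ is small.

The exponent $E_{\rm f}^\Lambda$ in Eq. (S4) is continuous in $\theta$. By Eq. (S11), the phase of $G_\Lambda$ therefore winds around each disc exactly as that of $\prod_kD_{\rm f}$ does, namely by $+1$ and $-1$. The shortest period is at least a constant times $\lambda^{-5}$. This proves (iii).

For the same twists, compare the mean of $\ln|D_{\rm f}|$ over allowed momenta with its integral. Grid cells have diameter $O(1/m)$ at level $*$. By Eq. (S7), a cell away from the zeros contributes an error $O((1+1/\mathrm{dist})/m)$. Each of the boundedly many cells near the zeros contributes $O(1)$. The mean error is $O(1/m)$, so
$$g_\Lambda(t,\theta)=-2\Phi_{\rm f}+O(\lambda^4). \tag{S12}$$

It remains to pass from this torus to arbitrarily large ones.

**Lemma 2.** *Let a torus consist of $m\ge4$ columns, each a translate of the preceding one and each holding an even number of particles initially. Suppose every term of $H$ lies in at most two adjacent columns. Let $t$ be real and bounded. For any twist with $G_\Lambda\ne0$, there are tori $\Lambda'$ with arbitrarily many such columns, and twists on them, for which*
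$$g_{\Lambda'}\le g_\Lambda+K(1+g_\Lambda)/m .$$

*Proof.* Let each column have $\nu$ cells, and keep the twist along the columns fixed. Place the other twist $\vartheta$ on the bond that closes the ring of columns.

A Jordan-Wigner transformation between columns turns each monomial joining two columns into a tensor product of two operators of norm at most one. The total particle number is even. A monomial that carries $q$ particles across the closing bond therefore acquires the factor $e^{i(\vartheta+\pi)q}$.

Expand the evolution in a Dyson series in all monomials that join columns. For one bond, let $\xi$ be the time-ordered list of monomials inserted on it. Weight these lists by the time integrals and the moduli of the coefficients. This defines a measure of total mass at most $e^{K\nu}$.

For given lists on its two bonds, a column contributes a return amplitude $T(\xi,\xi')$. We include the phases of the coefficients in $T$. The evolution inside a column is unitary, so $|T(\xi,\xi')|\le1$. Thus $T$ is a Hilbert-Schmidt operator with $\|T\|_2\le e^{K\nu}$.

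The column must return to its initial particle number. Hence $T$ commutes with the net number $Q(\xi)$ of particles carried across a bond, and
$$G_\Lambda=\operatorname{Tr}\big(e^{i(\vartheta+\pi)Q}\,T^m\big).$$
Let $x_i$ be the eigenvalues of $T$ and $\varrho=\max|x_i|$. Lidskii's theorem and Weyl's inequality $\sum|x_i|^2\le\|T\|_2^2$ *(17)* give
$$|G_\Lambda|\le\varrho^{m-2}e^{2K\nu}.$$

For $\vartheta=\pi$ and $m'$ columns, the amplitude is $\sum_ix_i^{m'}$. Its generating function $\sum_i(yx_i)^2/(1-yx_i)$ has a pole on $|y|=1/\varrho$. Therefore
$$\limsup_{m'\to\infty}\frac1{m'}\ln|G_{\Lambda'}|=\ln\varrho\ge\frac{\ln|G_\Lambda|-2K\nu}{m-2}.$$
Multiplying by $-2/\nu$ and enlarging $K$ proves the lemma. ∎

The torus of Eq. (S12) meets the hypotheses in both directions, because $a_1,a_2\in2\mathbb Z^2$ and its columns have width at least a constant times $1/\lambda$. Apply Lemma 2 first along $a_1$ and then along $a_2$. This produces tori with both periods arbitrarily long. Since $m\ge\lambda^{-4}$,
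$$g\le-2\Phi_{\rm f}+O(\lambda^4).$$
With Eqs. (S6) and (S10), this establishes Eq. (S9) for $t>t_c$ as well.

## S.8 Calculation of the dynamical free energy

Put $\delta=t-t_c$, $q=k-k_c$ and $x=q_1-\hat\sigma q_2$. Introduce the limiting normal form and the boxes
$$\hat N=\hat z\,(ix+\hat bq_2^2-\hat c\,\delta),\qquad B_i=\{|x|\le\lambda_i^2,\ |q_2|\le\lambda_i\}.$$
The modification of $D_i$ in step $i$ is supported inside $B_i$. Thus $D_*=D$ outside $B_0$, and $D_*=D_{i+1}$ on $B_i\setminus B_{i+1}$ for $i<J$.

For every $i\ge0$, using the flow with constant ratio $\ell$, define
$$Y_i(t)=e_i(t)+\int_{k\in B_i\setminus B_{i+1}}\ln\frac{D_{i+1}}{\hat N}.$$
On this shell, and for complex $|\delta|<\frac34r\lambda_{i+1}^2$, Eqs. (S3) and (S5) give $D_{i+1}/\hat N=1+O(\lambda_i^{1-\eta})$. Hence $Y_i$ is holomorphic in this disc and is $O(\lambda_i^{4-\eta})$.

On $B_J$, the functions $\lambda^{-2}D_*$ and $\lambda^{-2}\hat N$ differ by $O(\lambda^{1-\eta})$ in $C^2$, in scaled coordinates. The second has either no zeros or two uniformly simple ones. Linear interpolation, as before Eq. (S6), shows that the integrals of $\ln|D_*|$ and $\ln|\hat N|$ over $B_J$ differ by $O(\lambda^{4-\eta})$. Therefore
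$$\Phi_*=\Big[\operatorname{Re}E_0+\int_{k\notin B_0}\ln|D|\Big]+\operatorname{Re}\sum_{i<J}Y_i+\int_{k\in B_0}\ln|\hat N|+O(\lambda^{4-\eta}). \tag{S13}$$
The bracket is analytic at $t_c$.

For $i<J$, Cauchy's estimate gives
$$Y_i(t)=Y_i(t_c)+Y_i'(t_c)\,\delta+O(\lambda_i^{-\eta}\delta^2),$$
and these errors sum to $O(\lambda^{4-\eta})$. Since $Y_i'(t_c)=O(\lambda_i^{2-\eta})$, extending the sums of the constant and linear terms to all $i$ also costs $O(\lambda^{4-\eta})$. The second term of Eq. (S13) is thus a fixed affine function of $\delta$ up to that error. The function is the same on both sides of $t_c$.

For the last integral, write $\hat N=i\hat z(x-w)$ with $w=i(\hat bq_2^2-\hat c\delta)$. The function
$$\int_{-\lambda_0^2}^{\lambda_0^2}\ln|x-w|\,dx-\pi|\operatorname{Im}w|$$
is harmonic in $w$ off the real rays $|w|\ge\lambda_0^2$, because the Laplacians of its two terms cancel. For small $\delta$, these rays are not reached. Using $|\operatorname{Im}w|=\operatorname{Im}w+2(-\operatorname{Im}w)_+$, we find that $\int_{k\in B_0}\ln|\hat N|$ is an analytic function of $\delta$ plus
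$$\frac1{2\pi}\int\big(\operatorname{Re}\hat c\ \delta-\operatorname{Re}\hat b\ q_2^2\big)_+\,dq_2=\frac{2}{3\pi}\frac{(\operatorname{Re}\hat c)^{3/2}}{(\operatorname{Re}\hat b)^{1/2}}\ \delta_+^{3/2}.$$
Insert this in Eq. (S13) and use Eq. (S9) with $\lambda^2=2|\delta|/r$. This gives Eq. (3) and completes the proof of the theorem. ∎

Finally, suppose that a complex disc about $t_c$ contained no zeros of $G_\Lambda$ for all large tori and all twists. The functions $g_\Lambda$ would be harmonic on it. They are uniformly bounded below, because $|G_\Lambda|\le e^{K|\Lambda|}$. By Section S.6 they converge on an open subset of the disc. Harnack's compactness theorem would then make them converge to a harmonic function on the whole disc, contradicting Eq. (3). Fisher zeros therefore accumulate at $t_c$.
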